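# The population front of a non-local Schrödinger operator, from the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kondratiev, Molchanov and Vainberg located, up to a bounded error, the front of the solution of $u_t=a*u-u+vu$ with compactly supported potential and initial data. We prove their theorem by comparison with explicit functions. The proof uses no Fourier transform, local limit theorem, Laplace method or Green function. It needs no smoothness of the kernel $a$. It also allows several positive eigenvalues, a case they left undecided.

## 1. The result

### Setting

Let $a\in L^2(\mathbb R^d)$ be an even probability density, $d\ge1$. Let $v$ and $u_0$ be non-negative, continuous and compactly supported, with $u_0\not\equiv0$. As in [KMV], the jump rate is normalized to one. Put
$$
Af=a*f,\qquad L=A-1,\qquad H=L+v,\qquad u(t,\cdot)=e^{tH}u_0 .
$$
The operator $H$ is bounded and self-adjoint on $L^2$. It is also bounded on the space $C_b$ of bounded continuous functions, so $u$ is continuous and solves $u_t=Hu$ pointwise. Moreover $u=e^{-t}e^{t(A+v)}u_0\ge0$. The *front* is the set $F(t)=\{x:u(t,x)=1\}$.

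We make two assumptions.

* **(S)** $H$ has an eigenvalue greater than $\lambda_*:=\max(0,\ \max v-1)$.
* **(T)** $M(\nu):=\int e^{\nu\cdot y}a(y)\,dy$ is finite for all $\nu\in\mathbb R^d$.

From its Section 4 on, [KMV] assumes $v\le1$. Then $\lambda_*=0$, and (S) just says that $H$ has a positive eigenvalue.

Set $\lambda=\max\sigma(H)$ and $p=(d-1)/2$. For $x\in\mathbb R^d$ and unit vectors $\theta$, define
$$
h(x)=\max\{\nu\cdot x:\ M(\nu)\le1+\lambda\},\qquad 
\rho=\rho(t,\theta)=\frac{\lambda t-p\log t}{h(\theta)} .
$$

**Theorem 1.** *Assume* (S) *and* (T). *There are $b,R,t_0>0$ such that, for all $t\ge t_0$, $|\theta|=1$ and $r\ge0$,*
$$
u(t,r\theta)\ge e^{b(\rho-r)}\ \text{ if } r\le\rho-R,\qquad
u(t,r\theta)\le e^{-b(r-\rho)}\ \text{ if } r\ge\rho+R. \tag{1}
$$
*Consequently $F(t)$ meets every ray from the origin, and on $F(t)$*
$$
|x|=\frac{\lambda t+\frac{1-d}{2}\log t}{h(x/|x|)}+O(1).
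$$
*For each $\gamma>0$, the density $u$ grows exponentially in $t$ inside the front and decays exponentially outside it, uniformly over points at distance at least $\gamma t$ from $F(t)$.*

This contains the main theorem of [KMV], which is Theorem 6.3 in the arXiv numbering used here. That theorem assumes that $a(y)\le Ce^{-|y|^\alpha}$ with $\alpha>1$, which implies $a\in L^2$ and (T). It also assumes an $L^1$ bound on complex shifts of $\widehat a$, and that $H$ has exactly one positive eigenvalue. Its denominator $\varphi(\theta,\lambda)$ equals $h(\theta)$, as we check in Section 5.

### Previous work

The proof in [KMV] is the only one I know. It has three parts.

1. The ground state is studied by a Birman–Schwinger reduction, analytic Fredholm theory and the Perron–Frobenius theorem.
2. The asymptotics of the Green function is derived from a study of the Legendre transform of $\log M$, a uniform local limit theorem, a tail bound for convolution powers, and a discrete Laplace method. This part also uses a bound on $\nabla a$.
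3. The rest of the spectrum is controlled by a heat kernel bound, obtained by shifting a Fourier contour, and by Duhamel's formula.

Results like part 2 are known on $\mathbb Z^d$. Ney and Spitzer [NS] use exponential tilting and a local limit theorem, and Liu and Slade [LS] use Fourier analysis. The description of the decay rate by a support function such as $h$ is standard in that literature. Resolvent and ground state bounds for heavier tails are in [KMPZ] and [KSS]. For Brownian motion, the analogous front is derived in [HK, Remark 2.6] from global heat kernel asymptotics.

### What is new

Let $\psi$ be the normalized positive ground state. Write
$$
\langle x\rangle=(1+|x|^2)^{1/2},\qquad U(t,x)=(u_0,\psi)\,e^{\lambda t}\psi(x).
$$
We replace parts 2 and 3 by two applications of one elementary maximum principle.

* A concave power of the ground state is a supersolution. This gives $|u-U|\le CU^\kappa$ everywhere, for some $\kappa<1$, with no assumption on the tails of $a$.
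* A single Taylor expansion produces explicit sub- and supersolutions. These give $\psi\asymp\langle x\rangle^{-p}e^{-h(x)}$.

The hypotheses on $\widehat a$, on $\nabla a$ and on the number of eigenvalues all disappear. The remark after Theorem 6.3 of [KMV] leaves open which eigenvalue produces the fastest front when there are several. By Theorem 1, the largest one always determines the front.

For second-order elliptic operators, comparison with powers of positive solutions and with corrected exponentials is a classical method; see for instance [Ag]. Lemma 2 below is the usual variational Perron–Frobenius argument [RS, §XIII.12].

Besides calculus and the spectral theorem, we use only Weyl's theorem [RS, §XIII.4]: if $S\le s$ is bounded and self-adjoint and $T$ is compact and self-adjoint, then the spectrum of $S+T$ in $(s,\infty)$ consists of isolated eigenvalues. We use no result of [KMV]. In particular we neither need nor reprove the exact angular constant in their Green function asymptotics.

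Below, $c$ and $C$ denote positive constants that do not depend on the time and space variables, and $f\asymp g$ means $cg\le f\le Cg$.

## 2. Two lemmas

We use the basic facts that $\|A\|_{L^2\to L^2}\le1$ and that $A$ maps $L^2$ into $C_b$, with
$$
\|Af\|_\infty\le\|a\|_2\|f\|_2. \tag{2}
$$

**Lemma 2 (ground state).** *Under* (S), *$\lambda$ is an isolated simple eigenvalue of $H$. It has a bounded, continuous, strictly positive eigenfunction $\psi$.*

*Proof.* Let $P$ be multiplication by the indicator of $\operatorname{supp}v$, and let $Q=1-P$. Then
$$
H=(QAQ+v-1)+(PA+QAP).
$$
The first bracket is at most $Q+v-1\le\lambda_*$. The second is compact, because $PA$ and $AP$ have square-integrable kernels. Since $\lambda>\lambda_*$, Weyl's theorem shows that $\lambda$ is an isolated eigenvalue.

Let $f$ be a real eigenfunction for $\lambda$. Then $f=Af/(1+\lambda-v)$ is bounded and continuous. Since $a\ge0$, we have $(H|f|,|f|)\ge(Hf,f)=\lambda\|f\|_2^2$. As $H\le\lambda$, the function $\psi=|f|$ is also an eigenfunction.

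Now $(1+\lambda)\psi\ge a*\psi$, and hence $(1+\lambda)^2\psi\ge(a*a)*\psi$. The continuous function $a*a$ equals $\|a\|_2^2>0$ at the origin. So the zero set of $\psi$ is open as well as closed, and is therefore empty.

Thus no real eigenfunction for $\lambda$ vanishes anywhere. Two independent ones would have a nontrivial combination vanishing at $0$, so $\lambda$ is simple. ∎

**Lemma 3 (maximum principle).** *Let $\mu>0$ and let $B$ be a ball. Let $z(t,x)$ be bounded and continuous on $[0,\infty)\times\mathbb R^d$, and $C^1$ in $t$. Suppose that*
$$
z\ge0\ \text{ for }x\in B,\qquad z_t+(\mu-L)z\ge0\ \text{ for }x\notin B .
$$
*If $z(0,\cdot)\ge0$, or if $z$ does not depend on $t$, then $z\ge0$ everywhere.*

*Proof.* Suppose $\inf z=-\varepsilon<0$. For $x\notin B$ we have $z_t+(1+\mu)z\ge Az\ge-\varepsilon$. In either case this gives $z\ge-\varepsilon/(1+\mu)$ outside $B$. The same bound holds in $B$, which contradicts $\inf z=-\varepsilon$. ∎

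## 3. The solution follows the ground state

Normalize $\|\psi\|_2=1$. By Lemma 2 we can fix $\kappa\in(0,1)$ such that $\mu=\kappa\lambda$ satisfies
$$
\mu>\lambda_*,\qquad \sigma(H)\setminus\{\lambda\}\subset(-\infty,\mu].
$$
Under the hypotheses of [KMV] one can take $\kappa=1/2$.

**Proposition 4.** *Under* (S), *$\ |u-U|\le CU^\kappa$ for all $t\ge0$ and $x\in\mathbb R^d$.*

*Proof.* Let $w=e^{-\mu t}(u-U)$. Then $w(t)=e^{t(H-\mu)}w(0)$ and $w(0)\perp\psi$, so $\|w(t)\|_2\le\|w(0)\|_2$ by the spectral theorem. By (2), $Aw$ is bounded. For each $x$,
$$
w_t+(1+\mu-v)w=Aw,\qquad\text{where } 1+\mu-v\ge\mu-\lambda_*>0 .
$$
Since $w(0)$ is bounded, this ordinary differential equation shows that $w$ is bounded on $[0,\infty)\times\mathbb R^d$.

Let $B$ be a ball containing the supports of $v$ and $u_0$. Concavity of $s\mapsto s^\kappa$ gives
$$
\psi(x-y)^\kappa-\psi(x)^\kappa\le\kappa\,\psi(x)^{\kappa-1}\big(\psi(x-y)-\psi(x)\big).
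$$
Integrating against $a(y)\,dy$, we find that outside $B$
$$
L\psi^\kappa\le\kappa\psi^{\kappa-1}L\psi=\mu\psi^\kappa .
$$
Hence $z=C\psi^\kappa\pm w$ satisfies $z_t+(\mu-L)z\ge0$ outside $B$.

For large $C$ we have $z\ge0$ in $B$, because $w$ is bounded and $\inf_B\psi>0$. We also have $z(0,\cdot)\ge0$ outside $B$, because there $|w(0)|=(u_0,\psi)\psi$ and $\psi$ is bounded. Lemma 3 gives $|w|\le C\psi^\kappa$, that is, $|u-U|\le C(e^{\lambda t}\psi)^\kappa$. Since $(u_0,\psi)>0$, this is the claim. ∎

## 4. Decay of the ground state

**Proposition 5.** *Under* (S) *and* (T), *$\ \psi(x)\asymp\langle x\rangle^{-p}e^{-h(x)}$ on $\mathbb R^d$.*

*Proof.* **Step 1: three moments.** By (T), $\int e^{C|y|}a(y)\,dy<\infty$ for every $C$. So $M$ is smooth, and its Hessian $M''(\nu)=\int yy^{T}e^{\nu\cdot y}a(y)\,dy$ is positive definite. Also $M(0)=1$ and
$$
M(\nu)=\int\cosh(\nu\cdot y)\,a(y)\,dy\ge1+c|\nu|^2 .
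$$
Thus $\{M\le1+\lambda\}$ is a compact, symmetric, strictly convex neighbourhood of $0$, and $h$ is a norm.

For $x\ne0$ the maximum defining $h(x)$ is attained at a unique point $\nu=\nu(x)$. By convexity, this point is characterized by the Lagrange conditions
$$
M(\nu)=1+\lambda,\qquad \nabla M(\nu)=m\,x,\qquad m=m(x)>0. \tag{3}
$$
The Jacobian determinant of this system in $(\nu,m)$ is, up to sign, $m\,(\det M'')\;x\cdot(M'')^{-1}x\neq0$. So $\nu(x)$ and $m(x)$ are smooth for $x\ne0$. They are positively homogeneous of degrees $0$ and $-1$, so in particular $m(x)\asymp1/|x|$. Since $h(x')\ge\nu(x)\cdot x'$ with equality at $x'=x$, we have $\nabla h=\nu$.

Take the divergence of the identity $(\nabla M)(\nabla h(x))=m(x)x$ and use Euler's relation $x\cdot\nabla m=-m$. This gives
$$
\operatorname{tr}\big(M''(\nu)\,h''(x)\big)=(d-1)\,m .
$$
Together with (3), this says that the measure $d\pi(y)=e^{\nu(x)\cdot y}a(y)\,dy$ satisfies
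$$
\int d\pi=1+\lambda,\qquad \int\frac{x\cdot y}{|x|^2}\,d\pi=m,\qquad \int\tfrac12\,y\cdot h''(x)y\;d\pi=p\,m. \tag{4}
$$

**Step 2: a Taylor expansion.** For fixed $q\ge0$ let $W_q(x)=\langle x\rangle^{-q}e^{-h(x)}$. We claim that
$$
(L-\lambda)W_q=\big[(q-p)\,m(x)+O(|x|^{-2})\big]\,W_q\qquad\text{for }|x|\ge1. \tag{5}
$$
Define $D=D(x,y)$ by
$$
\frac{W_q(x-y)}{W_q(x)}=e^{\nu(x)\cdot y+D},\qquad\text{so that}\qquad \frac{AW_q(x)}{W_q(x)}=\int e^{D}\,d\pi .
$$
Since $\log W_q$ is globally Lipschitz and $\nu$ is bounded, $|D|\le C|y|$. Furthermore, for all $|x|\ge1$ and all $y$,
$$
D=q\,\frac{x\cdot y}{|x|^2}-\tfrac12\,y\cdot h''(x)y+O\big(|x|^{-2}\langle y\rangle^3\big). \tag{6}
$$
To see this, note that the $k$-th derivatives of $h$ are $O(|x|^{1-k})$ by homogeneity. The function $\log\langle x\rangle$ has gradient $x/|x|^2+O(|x|^{-3})$ and Hessian $O(|x|^{-2})$. So for $|y|\le|x|/2$, (6) is Taylor's formula. For $|y|>|x|/2$, both $D$ and the two explicit terms are themselves $O(|x|^{-2}|y|^3)$.

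By (6), $D=O(|x|^{-1}\langle y\rangle^3)$. Hence
$$
|e^D-1-D|\le D^2e^{|D|}\le C|x|^{-2}e^{C|y|}.
$$
The integral $\int e^{C|y|}d\pi$ is bounded uniformly in $x$, so (4) and (6) give
$$
\int e^D\,d\pi=1+\lambda+qm-pm+O(|x|^{-2}).
$$
This is (5).

**Step 3: comparison.** Apply (5) with $q=p$ and with $q=p+\frac12$. Outside a sufficiently large ball $B\supset\operatorname{supp}v$,
$$
(L-\lambda)W_{p+1/2}\ \ge\ c|x|^{-3/2}W_p\ \ge\ 2\,|(L-\lambda)W_p| .
$$
Therefore the functions
$$
\underline W=W_p+W_{p+1/2},\qquad \overline W=2W_p-W_{p+1/2}
$$
satisfy $(\lambda-L)\underline W\le0\le(\lambda-L)\overline W$ outside $B$. Both lie between $W_p$ and $2W_p$ everywhere.

Since $\psi$ is continuous and positive, we can choose $c,C>0$ with $c\underline W\le\psi\le C\overline W$ in $B$. Outside $B$ we have $(\lambda-L)\psi=0$. Lemma 3, applied with $\mu=\lambda$ to $\psi-c\underline W$ and to $C\overline W-\psi$, extends both inequalities to $\mathbb R^d$. Thus $\psi\asymp W_p$. ∎

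## 5. Proof of Theorem 1

By Proposition 5,
$$
U(t,r\theta)\asymp e^{\xi(r)},\qquad \xi(r)=\lambda t-r\,h(\theta)-p\log\langle r\rangle .
$$
For large $t$ we have $\rho\asymp t$ uniformly in $\theta$, so $\xi(\rho)=p\log(t/\langle\rho\rangle)=O(1)$. Also $\xi'\le-\beta$, where $\beta=\min_{|\theta|=1}h(\theta)>0$. Hence
$$
U\ge c\,e^{\beta(\rho-r)}\ \text{ for } r\le\rho,\qquad U\le C\,e^{-\beta(r-\rho)}\ \text{ for } r\ge\rho .
$$
By Proposition 4, $u\ge U/2$ wherever $U$ exceeds a fixed constant, and $u\le U+CU^\kappa$ everywhere. This proves (1), with $b=\kappa\beta/2$ and $R$ large.

Enlarge $t_0$ so that $\rho>R$ for $t\ge t_0$. By (1), $u>1$ for $r\le\rho-R$ and $u<1$ for $r\ge\rho+R$. So $F(t)$ lies in the layer $|r-\rho|<R$, and by continuity it meets every ray.

Finally, let $r\theta$ be at distance at least $\gamma t$ from $F(t)$. Comparing it with a point of $F(t)$ on its own ray gives $|r-\rho|\ge\gamma t-R$. Once $\gamma t\ge2R$, (1) yields $u\ge e^{b\gamma t/2}$ inside the front and $0\le u\le e^{-b\gamma t/2}$ outside it. ∎

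**The rate agrees with that of [KMV].** Let $\Lambda^*$ be the Legendre transform of $\log M$. The function $\varphi$ of [KMV] is
$$
\varphi(\theta,\lambda)=\min_{\tau>0}\tau\big[\Lambda^*(\theta/\tau)+\log(1+\lambda)\big]
=\min_{\tau>0}\ \sup_{\nu}\Big[\nu\cdot\theta-\tau\log\frac{M(\nu)}{1+\lambda}\Big].
$$
The choice $\nu=\nu(\theta)$ shows that every supremum is at least $h(\theta)$. The last bracket is concave in $\nu$, by Hölder's inequality. For $\tau=(1+\lambda)/m(\theta)$ its gradient vanishes at $\nu(\theta)$, by (3), so this supremum equals $h(\theta)$. Hence $\varphi(\theta,\lambda)=h(\theta)$.

## 6. Remark: the case without positive spectrum

The companion stabilization result [KMV, Theorem 7.1] is independent of the front theorem. For completeness, here is a shortened form of its monotonicity argument.

Let $G=\int_0^\infty e^{sL}\,ds$, and suppose as in that theorem that $f\mapsto G(vf)$ has norm $\eta<1$ on $C_b$. For $u=e^{tH}1$ we have $u_t=e^{tH}v\ge0$. Hence Duhamel's formula
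$$
u(t)=1+\int_0^te^{sL}\big(v\,u(t-s)\big)\,ds
$$
gives $\|u(t)\|_\infty\le1+\eta\|u(t)\|_\infty$. So $u(t)$ increases to a bounded function $u_\infty$, and monotone convergence gives $u_\infty=1+G(vu_\infty)$. Since $\eta<1$, the only bounded solution of this equation is $(1-Gv)^{-1}1$. The convergence is locally uniform by Dini's theorem.
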